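\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[noadjust]{cite}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\invcode}{invcode}
\DeclareMathOperator{\rajcode}{rajcode}
\DeclareMathOperator{\raj}{raj}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\PD}{PD}
\newcommand{\G}{\mathfrak{G}}

\title{Leading Monomials of Grothendieck Polynomials via Sorting Passes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pechenik, Speyer, and Weigandt determined the degree and the leading monomial of every Grothendieck polynomial. Dreyer, M\'esz\'aros, and St.~Dizier reproved this result and found the leading monomial of each homogeneous component, as conjectured by Hafner. We give a short proof of both theorems, valid for all term orders with $x_1<\cdots<x_n$. The proof reads each row of a pipe dream as a partial pass of bubble sort, and consists of two lemmas about a single pass. It also yields a closed formula for the maximal pipe dream of a permutation.
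\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck polynomials $\G_w$ of Lascoux and Sch\"utzenberger \cite{LS}, one for each permutation $w\in S_n$, represent the K-theory classes of Schubert varieties. They are usually not homogeneous. The lowest-degree component of $\G_w$ is the Schubert polynomial, whose degree is the number $\ell(w)$ of inversions of $w$.

The highest degree also has geometric meaning. By work of Knutson and Miller \cite{KM}, $\G_w$ records the K-polynomial of a matrix Schubert variety, and it follows that $\deg\G_w-\ell(w)$ is the Castelnuovo--Mumford regularity of that variety \cite{RRRSW}. After formulas for special families of permutations \cite{RRRSW,RRW,Hafner}, Pechenik, Speyer, and Weigandt settled the general case using the Rajchgot code $\rajcode(w)$ and its sum $\raj(w)$ (Definition \ref{def:codes}).

\begin{theorem}[{\cite[Theorem 1.1]{PSW}}]\label{thm:top}
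Let $w\in S_n$. Then $\deg\G_w=\raj(w)$. For every term order with $x_1<\cdots<x_n$, the highest-degree component of $\G_w$ has leading monomial $\bm{x}^{\rajcode(w)}$.
\end{theorem}

Dreyer, M\'esz\'aros, and St.~Dizier gave a second proof, and extended the result to the remaining components in the form conjectured by Hafner \cite[Conjecture 4.1]{Hafner}.

\begin{theorem}[\cite{DMS}]\label{thm:all}
Let $w\in S_n$ and fix any term order with $x_1<\cdots<x_n$. For $\ell(w)\le d\le\raj(w)$, the degree $d$ component of $\G_w$ is nonzero. Its leading monomial $\mu_d$ is given by
\[
\mu_{\ell(w)}=\bm{x}^{\invcode(w)}\qquad\text{and}\qquad \mu_d=x_j\,\mu_{d-1}\quad\text{for } d>\ell(w),
\]
where $j$ is the largest index for which $x_j\,\mu_{d-1}$ divides $\bm{x}^{\rajcode(w)}$.
\end{theorem}

The proof of Theorem \ref{thm:top} in \cite{PSW} goes through fireworks permutations, the two-sided weak order, and double Grothendieck polynomials. The proofs in \cite{DMS} use the climbing chains of Lenart, Robinson, and Sottile \cite{LRS}. They construct several families of chains, and bound the degree by an algorithm that transports increasing subsequences along an arbitrary chain. Chou and Yu \cite{CY} later realized the monomials $\mu_d$ by pipe dreams, using ladder moves and the snow diagrams of Pan and Yu \cite{PY}, and Han and Sun \cite{HS} realized the top one by a bumpless pipe dream. These last two constructions rely on the earlier results to know that the monomials are leading.

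We prove Theorems \ref{thm:top} and \ref{thm:all} together, assuming only the classical pipe dream formula for $\G_w$. A pipe dream builds the word $w^{-1}$ one letter at a time: each row prepends a new smallest letter and then performs some of the comparisons in one pass of bubble sort. Call the length of a longest increasing subsequence starting from a letter its \emph{height}. Lemma \ref{lem:undo} shows how to undo a pass without changing the height of any remaining letter, which produces all the monomials $\mu_d$. Lemma \ref{lem:pass} bounds how much a pass can raise the sum of the heights, which rules out all larger monomials.

Several ingredients are borrowed. The row-by-row reading of pipe dreams is due to Fomin and Kirillov \cite{FK}; for their interpretation as sorting networks see \cite{PP}. Grouping letters by height goes back to Schensted \cite{Schensted} and underlies the blob diagrams of \cite{PSW}. That paper also studies the Rajchgot code along weak order covers, of which Lemma \ref{lem:heights} is an elementary form, and compares exponents through their partial sums. Working with the complement of the Rajchgot code follows \cite{DMS}, and an induction on rows also drives \cite{CY}. Sums and maxima of heights appear in Chou's work on the skew-symmetric case \cite{Chou}, which takes Theorem \ref{thm:top} as input. What is new here, to our knowledge, is the pair of Lemmas \ref{lem:undo} and \ref{lem:pass}, together with the formula of Theorem \ref{thm:closed}.

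\medskip

\noindent\textbf{Roadmap of the paper.}
Section \ref{sec:back} fixes notation and states the pipe dream formula. Section \ref{sec:passes} introduces passes and heights. Section \ref{sec:undo} constructs pipe dreams for the monomials $\mu_d$, and Section \ref{sec:bound} bounds the weight of an arbitrary pipe dream. Section \ref{sec:proof} deduces the two theorems. Section \ref{sec:closed}, which is not needed for them, describes the top pipe dream of our construction in closed form.

\section{Background}\label{sec:back}

\subsection{Conventions}
Let $[n]=\{1,\ldots,n\}$. We identify $w\in S_n$ with the word $w(1)\cdots w(n)$, so that right multiplication by the simple transposition $s_a$ exchanges the entries in positions $a$ and $a+1$. For a vector $\alpha$, put $|\alpha|=\sum_i\alpha_i$ and $\bm{x}^\alpha=\prod_i x_i^{\alpha_i}$. The only property of a term order that we use is that it is a total order on monomials which is preserved by multiplication.

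\begin{definition}\label{def:codes}
For $w\in S_n$ and $i\in[n]$, let $\lambda_i$ be the greatest length of an increasing subsequence of $w$ that begins with $w(i)$. The \emph{Lehmer code} and the \emph{Rajchgot code} of $w$ have entries
\[
\invcode(w)_i=\#\{j>i\mid w(j)<w(i)\}\qquad\text{and}\qquad \rajcode(w)_i=n+1-i-\lambda_i.
\]
Their sums are $\ell(w)$ and $\raj(w)$, respectively.
\end{definition}

An increasing subsequence beginning with $w(i)$ omits all smaller entries, so $\invcode(w)_i\le\rajcode(w)_i$.

\subsection{Grothendieck Polynomials and Pipe Dreams}
The polynomials $\G_w\in\mathbb{Z}[x_1,\ldots,x_n]$ are determined by $\G_{n\cdots21}=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
\[
\G_w=\partial_a\big((1-x_{a+1})\G_{ws_a}\big)\quad\text{whenever } w(a)<w(a+1),
\qquad\text{where } \partial_af=\frac{f-s_af}{x_a-x_{a+1}}.
\]

The \emph{Demazure product} of a sequence of simple transpositions is their product in the $0$-Hecke monoid. To compute it, start from the identity and multiply on the right by each term in turn, omitting any multiplication that would decrease the number of inversions. The relations of this monoid are invariant under reversal, so reversing a sequence inverts its Demazure product.

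\begin{definition}
A \emph{pipe dream} is a set $P\subseteq\{(i,j)\in[n]^2\mid i+j\le n\}$. Its $i$th \emph{row} is $P_i=\{j\mid(i,j)\in P\}\subseteq[n-i]$, and its \emph{weight} is $\wt(P)=(\#P_1,\ldots,\#P_n)$. List the transpositions $s_{i+j-1}$ for $(i,j)\in P$, with $i$ increasing and, within each row, $j$ decreasing. We write $P\in\PD(w)$ if this list has Demazure product $w$.
\end{definition}

\begin{theorem}[\cite{FK,KM}; see {\cite[Section 2]{PSW}} for this form]\label{thm:pd}
For every $w\in S_n$,
\[
\G_w=\sum_{P\in\PD(w)}(-1)^{\#P-\ell(w)}\,\bm{x}^{\wt(P)}.
\]
\end{theorem}

The sign of a term depends only on its degree, so nothing cancels. Thus $\bm{x}^\alpha$ occurs in $\G_w$ if and only if $\alpha$ is the weight of some $P\in\PD(w)$.

\section{Passes and Heights}\label{sec:passes}

We translate pipe dreams and the two codes into the language of words. A \emph{word} is a sequence $v=v_1\cdots v_m$ of distinct positive integers, called its \emph{letters}.

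\begin{definition}
For $a\in[m-1]$, the \emph{comparison} $\tau_a$ puts the letters in positions $a$ and $a+1$ in decreasing order; we write $v\tau_a$ for the result. For $D\subseteq[m-1]$, the \emph{pass} $\tau_D$ applies the comparisons $\tau_a$ with $a\in D$, in increasing order of $a$.
\end{definition}

\begin{lemma}\label{lem:rows}
Given a pipe dream $P$, let $v^{n+1}$ be the empty word and define
\[
v^i=(i\,v^{i+1})\,\tau_{P_i}\qquad\text{for } i=n,\ldots,1,
\]
where $i\,v^{i+1}$ is $v^{i+1}$ with the letter $i$ prepended. Then $P\in\PD(w)$ if and only if $v^1=w^{-1}$.
\end{lemma}

\begin{proof}
Reverse the list of transpositions of $P$. We find that $P\in\PD(w)$ exactly when $w^{-1}$ results from $12\cdots n$ by applying $\tau_{i+j-1}$ for $(i,j)\in P$, with $i$ decreasing and, within each row, $j$ increasing. Row $i$ involves only positions $i,\ldots,n$. By downward induction, the word obtained after row $i$ is $12\cdots(i-1)\,v^i$.
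\end{proof}

\begin{definition}
The \emph{height} $h_v(p)$ of a letter $p$ in a word $v$ of length $m$ is the greatest length of an increasing subsequence of $v$ that begins with $p$. For $a\in[m]$, put
\[
M_a(v)=\max\{h_v(v_a),\ldots,h_v(v_m)\}.
\]
\end{definition}

The heights are the unique solution of the right-to-left recursion
\begin{equation}\label{eq:rec}
h_v(p)=1+\max\{h_v(q)\mid q>p \text{ and } q \text{ stands to the right of } p\},
\end{equation}
where $\max\emptyset=0$. In particular,
\begin{equation}\label{eq:M}
M_m(v)=1\qquad\text{and}\qquad M_{a+1}(v)\le M_a(v)\le M_{a+1}(v)+1 \quad\text{for } a<m.
\end{equation}
Inserting or deleting a letter smaller than all the others does not change their heights.

In the word $w^{-1}$, the letter $i$ stands in position $w(i)$. Hence $\invcode(w)_i$ is the number of larger letters to the left of $i$ in $w^{-1}$, and
\begin{equation}\label{eq:raj}
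\rajcode(w)_i=n+1-i-h_{w^{-1}}(i).
\end{equation}

\begin{example}\label{ex:start}
We borrow the running example $w=256341$ of \cite{DMS}. In $w^{-1}=614523$, the letters $1,\ldots,6$ have heights $3,2,1,2,1,1$. So $\rajcode(w)=(3,3,3,1,1,0)$, while $\invcode(w)=(1,3,3,1,1,0)$.
\end{example}

\begin{lemma}\label{lem:heights}
Let $v$ be a word of length $m$ and let $a\in[m-1]$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Applying $\tau_a$ does not increase the height of any letter.
\item We have $v_a>v_{a+1}$ if and only if $h_v(v_a)\le h_v(v_{a+1})$.
\item If $h_v(v_a)<h_v(v_{a+1})$, then exchanging $v_a$ and $v_{a+1}$ does not change the height of any letter.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every increasing subsequence of $v\tau_a$ is also one of $v$.

(ii) If $v_a<v_{a+1}$, then $h_v(v_a)>h_v(v_{a+1})$ by (\ref{eq:rec}). If $v_a>v_{a+1}$, then every letter entering the maximum in (\ref{eq:rec}) for $v_a$ also enters the maximum for $v_{a+1}$.

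(iii) By (ii), $v_a>v_{a+1}$. The exchange therefore alters (\ref{eq:rec}) only by admitting $v_a$ to the maximum for $v_{a+1}$. That maximum is already $h_v(v_{a+1})-1\ge h_v(v_a)$, so the old heights solve the new recursion.
\end{proof}

\section{Undoing a Pass}\label{sec:undo}

We construct pipe dreams from the top row down. Each row is found by running a pass backwards, sorting the letters by height instead of by value.

\begin{lemma}\label{lem:undo}
Let $v$ be a word of length $m$ whose smallest letter $p$ stands in position $b+1$, and let $t$ be an integer with $b\le t\le m-h_v(p)$. Then $v=(p\,u)\tau_D$ for some set $D\subseteq[m-1]$ of size $t$ and some word $u$ in which every letter has the same height as in $v$. When $t=b$, one can take $u$ to be $v$ with $p$ deleted.
\end{lemma}

\begin{proof}
Starting from $v$, perform the following step for $a=m-1,m-2,\ldots,b+1$ in turn. Let $y$ and $z$ be the letters currently in positions $a$ and $a+1$.
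\begin{itemize}
\item If $h_v(y)>h_v(z)$, \emph{skip} $a$ and leave the word unchanged.
\item If $h_v(y)=h_v(z)$, \emph{select} $a$ and leave the word unchanged.
\item If $h_v(y)<h_v(z)$, \emph{select} $a$ and exchange $y$ and $z$.
\end{itemize}
By Lemma \ref{lem:heights}(iii), the heights in the current word always agree with those in $v$. By Lemma \ref{lem:heights}(ii), $a$ is selected exactly when $y>z$. Hence step $b+1$ is a skip, so $p$ never moves, and each selected step $a$ is undone by $\tau_a$.

At step $a$ we have $y=v_a$, and by induction the step leaves a letter of height $M_a(v)$ in position $a$. So $a$ is skipped exactly when $M_a(v)>M_{a+1}(v)$. Since $M_{b+1}(v)=h_v(p)$, it follows from (\ref{eq:M}) that $h_v(p)-1$ of the $m-1-b$ steps are skips. The number of selections is thus $m-h_v(p)-b\ge t-b$.

Now stop the process as soon as $t-b$ indices have been selected (at once, if $t=b$), and call the current word $v'$. Let $u$ be $v'$ with $p$ deleted, and let $D$ consist of $1,\ldots,b$ and the selected indices. The comparisons $\tau_1,\ldots,\tau_b$ carry $p\,u$ to $v'$, and the selected comparisons, in increasing order, carry $v'$ to $v$. Deleting $p$ changes no other height.
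\end{proof}

Note that the range for $t$ is never empty, because $h_v(p)\le m-b$.

\begin{theorem}\label{thm:exist}
Let $w\in S_n$, with $c=\invcode(w)$ and $r=\rajcode(w)$. For any $k\in[n]$ and any integer $t$ with $c_k\le t\le r_k$, there is a pipe dream in $\PD(w)$ of weight
\[
\beta=(c_1,\ldots,c_{k-1},\,t,\,r_{k+1},\ldots,r_n).
\]
\end{theorem}

\begin{proof}
Put $v^1=w^{-1}$. For $i=1,\ldots,n$, we use Lemma \ref{lem:undo} to write $v^i=(i\,v^{i+1})\tau_{P_i}$ with $\#P_i=\beta_i$; the result lies in $\PD(w)$ by Lemma \ref{lem:rows}. We only need to see that $\beta_i$ is in the permitted range.

Heights are preserved at every stage, so by (\ref{eq:raj}) the upper end of the range at stage $i$ is $r_i$. This handles $i>k$. For $i\le k$, assume inductively that $v^i$ is the subword of $w^{-1}$ on the letters $i,\ldots,n$. Then the lower end of the range is $c_i$, so $\beta_i$ is permitted. If $i<k$, then $\beta_i=c_i$ and we take $v^{i+1}$ to be $v^i$ with $i$ deleted, which maintains the assumption.
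\end{proof}

\begin{example}\label{ex:undo}
Take $w=256341$ and $\beta=\rajcode(w)$. For $v^1=614523$, the process skips $5$, selects $4$ and exchanges two letters to reach $614253$, selects $3$ without an exchange, and skips $2$. The whole construction is as follows.
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\ \hline
v^i&614523&64253&6453&645&65&6\\
P_i&\{1,3,4\}&\{1,2,4\}&\{1,2,3\}&\{1\}&\{1\}&\emptyset
\end{array}
\]
\end{example}

\section{Bounding the Weight of a Pipe Dream}\label{sec:bound}

Write $H(v)$ for the sum of the heights of the letters of $v$. We bound $H$ after a pass by following a potential through it, one position at a time.

\begin{lemma}\label{lem:pass}
Let $p\,u$ be a word of length $m$ whose first letter $p$ is its smallest. For every $D\subseteq[m-1]$,
\[
H\big((p\,u)\tau_D\big)\le H(u)+m-\#D.
\]
\end{lemma}

\begin{proof}
For a word $v$ of length $m$, put $\Phi_a(v)=H(v)-M_a(v)$. We claim that for $a<m$,
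\begin{equation}\label{eq:phi}
\Phi_{a+1}(v)\le\Phi_a(v)+1\qquad\text{and}\qquad\Phi_{a+1}(v\tau_a)\le\Phi_a(v).
\end{equation}
The first inequality follows from (\ref{eq:M}). For the second, the letters of $v\tau_a$ in positions $a$ and $a+1$ are in decreasing order, so $\Phi_{a+1}(v\tau_a)=\Phi_a(v\tau_a)$ by Lemma \ref{lem:heights}(ii). Moreover,
\[
\Phi_a(v)=\min_{q\in\{v_a,\ldots,v_m\}}\ \sum_{q'\ne q}h_v(q'),
\]
where $q'$ runs over the letters of $v$ other than $q$. Applying $\tau_a$ preserves the set $\{v_a,\ldots,v_m\}$ and increases no height, so $\Phi_a(v\tau_a)\le\Phi_a(v)$. This proves (\ref{eq:phi}).

Now start from $p\,u$ and go through $a=1,\ldots,m-1$, applying $\tau_a$ when $a\in D$. Initially $\Phi_1(p\,u)=H(u)$, because $p$ has the largest height. By (\ref{eq:phi}), the potential does not grow when $a\in D$, and it grows by at most one at each of the other $m-1-\#D$ indices. At the end it equals $\Phi_m((p\,u)\tau_D)=H((p\,u)\tau_D)-1$.
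\end{proof}

\begin{theorem}\label{thm:bound}
Let $w\in S_n$, with $c=\invcode(w)$ and $r=\rajcode(w)$. If $\alpha$ is the weight of a pipe dream in $\PD(w)$, then for each $j\in[n]$,
\[
\sum_{i\ge j}\alpha_i\le\sum_{i\ge j}r_i\qquad\text{and}\qquad\sum_{i<j}\alpha_i\ge\sum_{i<j}c_i.
\]
\end{theorem}

\begin{proof}
Take the words $v^i$ of Lemma \ref{lem:rows}. The word $v^1=w^{-1}$ arises from $v^j$ by prepending smaller letters and applying $\sum_{i<j}\alpha_i$ comparisons. Neither operation increases a height. Combining this with (\ref{eq:raj}), and with Lemma \ref{lem:pass} for the rows $n,\ldots,j$, we get
\[
\sum_{i\ge j}(n+1-i-r_i)=\sum_{i\ge j}h_{v^1}(i)\le H(v^j)\le\sum_{i\ge j}(n+1-i-\alpha_i).
\]
This is the first inequality.

For the second, count the pairs of letters $q>i$ such that $i<j$ and $q$ stands to the left of $i$. There are none in $v^j$, and there are $\sum_{i<j}c_i$ in $v^1$. Prepending a smallest letter creates no such pair, and a comparison creates at most one.
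\end{proof}

\begin{corollary}\label{cor:deg}
For every $w\in S_n$, we have $\deg\G_w=\raj(w)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:bound} with $j=1$, no monomial of $\G_w$ has degree above $\raj(w)$. By Theorem \ref{thm:exist} with $k=1$ and $t=r_1$, the monomial $\bm{x}^{\rajcode(w)}$ occurs in $\G_w$.
\end{proof}

\section{Proof of Theorems \ref{thm:top} and \ref{thm:all}}\label{sec:proof}

Let $c=\invcode(w)$ and $r=\rajcode(w)$. For $\ell(w)\le d\le\raj(w)$, define $\mu_d=\bm{x}^\beta$ by the recursion in Theorem \ref{thm:all}. The recursion raises the entries of $c$ to those of $r$ one unit at a time, from right to left. Hence $|\beta|=d$, and
\[
\beta=(c_1,\ldots,c_{k-1},\,t,\,r_{k+1},\ldots,r_n)
\]
for some $k\in[n]$ and $c_k\le t\le r_k$. By Theorem \ref{thm:exist}, $\bm{x}^\beta$ occurs in $\G_w$.

Let $\bm{x}^\alpha$ be any monomial of degree $d$ in $\G_w$, and put $\delta_j=\sum_{i\ge j}(\beta_i-\alpha_i)$. Since $|\alpha|=|\beta|$, we have $\delta_1=0$, and Theorem \ref{thm:bound} gives
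\[
\delta_j=\sum_{i<j}(\alpha_i-c_i)\ge0\quad\text{for } j\le k,\qquad
\delta_j=\sum_{i\ge j}(r_i-\alpha_i)\ge0\quad\text{for } j>k.
\]
Therefore, in any term order with $x_1<\cdots<x_n$,
\[
\bm{x}^\beta\prod_{j=2}^nx_{j-1}^{\delta_j}=\bm{x}^\alpha\prod_{j=2}^nx_j^{\delta_j}\ \ge\ \bm{x}^\alpha\prod_{j=2}^nx_{j-1}^{\delta_j}.
\]
Cancelling shows that $\bm{x}^\beta\ge\bm{x}^\alpha$, which proves Theorem \ref{thm:all}. Theorem \ref{thm:top} follows from Corollary \ref{cor:deg} and the case $d=\raj(w)$, where $\beta=r$. \qed

\section{A Closed Formula for the Maximal Pipe Dream}\label{sec:closed}

It is shown in \cite{PSW} that exactly one pipe dream in $\PD(w)$ has weight $\rajcode(w)$ and has $\rajcode(w^{-1})_j$ cells in column $j$ for every $j$. A direct recipe for this \emph{maximal pipe dream} was requested in \cite[Remark 7.2]{PSW}, and Chou and Yu \cite{CY} answered with an algorithm. Our construction also produces this pipe dream, and shows that its complement is a union of explicit antidiagonals.

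\begin{definition}
For $w\in S_n$ and $k\ge1$, let $R_k$ be the set of $i\in[n]$ such that $w(i)$ begins an increasing subsequence of $w$ of length $k$. Write $R_k=\{i_1<\cdots<i_s\}$ and $w(R_k)=\{j_1>\cdots>j_s\}$, and put $A_k=\{(i_1,j_1),\ldots,(i_s,j_s)\}$.
\end{definition}

\begin{example}
For $w=256341$, the nonempty sets $R_k$ are $[6]$, $\{1,2,4\}$, and $\{1\}$. So $A_1=\{(i,7-i)\mid i\in[6]\}$, $A_2=\{(1,5),(2,3),(4,2)\}$, and $A_3=\{(1,2)\}$. Removing these cells from $\{(i,j)\mid i+j\le7\}$ leaves the pipe dream of Example \ref{ex:undo}.
\end{example}

\begin{theorem}\label{thm:closed}
For every $w\in S_n$, the set
\[
\{(i,j)\in[n]^2\mid i+j\le n+1\}\setminus(A_1\cup A_2\cup\cdots)
\]
belongs to $\PD(w)$, has weight $\rajcode(w)$, and has $\rajcode(w^{-1})_j$ cells in column $j$ for every $j$.
\end{theorem}

\begin{proof}
For a word $v$, let $C_k(v)$ be the set of positions of its letters of height at least $k$. Consider the process in Lemma \ref{lem:undo} with $t=m-h_v(p)$, so that every selection is made. The set $[m]\setminus D$ then consists of $m$ and the skipped indices. By the description of the skips, these are the distinct positions $a_k=\max C_k(v)$ for $1\le k\le h_v(p)$, and the letter of $v$ in position $a_k$ has height exactly $k$.

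For $a\le b$ we have $u_a=v_a$. For $b<a<m$, the letter $u_a$ is the one that step $a$ leaves in position $a+1$, so its height is $\min\{h_v(v_a),M_{a+1}(v)\}$. This equals $h_v(v_a)-1$ if $a$ is skipped, and $h_v(v_a)$ otherwise. Consequently
\[
C_k(u)=C_k(v)\setminus\{a_k\}\quad\text{for } k\le h_v(p),\qquad C_k(u)=C_k(v)\quad\text{for } k>h_v(p).
\]

Now let $P$ be the pipe dream of weight $\rajcode(w)$ built in Theorem \ref{thm:exist}. Initially $C_k(v^1)=w(R_k)$. This set loses its largest element at each stage $i\in R_k$ and is unchanged at the other stages. The elements lost at stage $i$, as $k$ varies, are distinct and make up $[n+1-i]\setminus P_i$. Hence the sets $A_k$ are disjoint, and their union is the complement of $P$ in $\{(i,j)\in[n]^2\mid i+j\le n+1\}$.

Finally, $A_k$ has one cell in column $j$ if $j\in C_k(w^{-1})$, and none otherwise. So column $j$ of $P$ has $n+1-j-h_{w^{-1}}(w^{-1}(j))=\rajcode(w^{-1})_j$ cells.
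\end{proof}

\end{document}
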